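\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness of Conical Tangent Flows]{On the Uniqueness of Conical Tangent Flows of Weak Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider integral Brakke flows of any codimension that have a tangent flow given by a regular minimal cone of multiplicity one. The tangent flow is shown to be unique if the mean curvature satisfies a scale-invariant Dini condition, and in particular if $H\in L^\infty L^p_{loc}$ for some $p>n$. With no bound on $H$, we prove uniqueness for every nonresonant, rigid cone, stable or not. For smooth flows, and more generally for flows that are cyclic mod $2$, this covers every pair of planes meeting only at the origin and every quadratic cone.
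\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Brakke flow $(\mu_t)$ is a family of measures that moves by its mean curvature vector $H$ in a weak sense. By Huisken's monotonicity formula, its parabolic magnifications about a point subconverge to self-similar flows, called tangent flows. Whether the limit can depend on the subsequence is not known in general. We study this question when one tangent flow is the static flow of a \emph{regular cone}. By this we mean a minimal cone $\C^n\subset\R^N$, with multiplicity one, whose link $\Sigma=\C\cap\Sph^{N-1}$ is smooth, closed and embedded. The link may be disconnected. Singularities of this kind do occur \cite{V94,SS26}.

Throughout, $2\le n<N$, $(\mu_t)_{t\in(a,b)}$ is an integral $n$-dimensional Brakke flow in an open set $U\subset\R^N$ with locally uniformly bounded areas, and $(x_0,t_0)\in U\times(a,b]$. We write $\Phi_{x_0,t_0}$ for the $n$-dimensional backward heat kernel.

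Stolarski \cite{Sto23} proved that all tangent flows are static cones if $H\in L^\infty L^p_{loc}$ with $p>n$. He proved that regular ones are unique if $p=\infty$. Our first result gives uniqueness for all $p>n$, and under a weaker hypothesis at the point itself.

\begin{thm}\label{thm A}
Suppose that one tangent flow at $(x_0,t_0)$ is the static flow of a regular cone, and that for some $r_0>0$
\begin{equation}\label{dini}
\int_{t_0-r_0^2}^{t_0}\Big(\int_{B_{r_0}(x_0)}|H|^2\,\Phi_{x_0,t_0}\,d\mu_t\Big)^{1/2}\frac{dt}{\sqrt{t_0-t}}<\infty .
\end{equation}
Then the tangent flow at $(x_0,t_0)$ is unique. Condition \eqref{dini} holds whenever $H\in L^q_tL^p_x$ near $(x_0,t_0)$ with $\frac np+\frac2q<1$.
\end{thm}

For two basic families of cones we remove the hypothesis on $H$ altogether. An integral varifold is \emph{cyclic} if its mod $2$ flat chain has no boundary, and a flow is cyclic if almost every time-slice is \cite{Whi09}. Smooth, properly immersed flows are cyclic.

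\begin{thm}\label{thm B}
Suppose that the flow is cyclic and that one tangent flow at $(x_0,t_0)$ is the static flow of
\begin{enumerate}
\item[(a)] a union of $n$-planes whose sum is direct, such as any two $n$-planes meeting only at the origin, or
\item[(b)] a quadratic cone $\C^{p,q}=\{(x,y)\in\R^{p+1}\times\R^{q+1}:q|x|^2=p|y|^2\}$ in $\R^{p+q+2}$, with any $p,q\ge1$.
\end{enumerate}
Then the tangent flow at $(x_0,t_0)$ is unique.
\end{thm}

This follows from a general criterion. Let $\cl B$ be the second variation operator of $\Sigma\subset\Sph^{N-1}$, with eigenvalues $\beta_1\le\beta_2\le\cdots$. The homogeneous Jacobi fields on $\C$ have degrees
$$\gamma_j^\pm=1-\tfrac n2\pm\sqrt{\lambda_j},\qquad \lambda_j=\beta_j+\tfrac{n^2}4 .$$
The cone is strictly stable exactly when $\lambda_1>0$.

\begin{definition}\label{defn rigid}
The cone $\C$ is \emph{nonresonant} if no $\gamma_j^+$ is a negative odd integer. A \emph{balanced bubble} for $\C$ is a stationary integral varifold in $\R^N$ with the following properties.
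\begin{enumerate}
\item Outside a compact set it is the multiplicity one normal graph over $\C$ of a field $v$, and for some $\gamma<1-\frac n2$ we have $|\nabla^lv|=O(|x|^{\gamma-l})$ for all $l\geq 0$.
\item Each end $M'$ has zero torque: $\int_{M'\cap\partial B_R}Zx\cdot\eta=0$ for all large $R$ and all skew-symmetric matrices $Z$, where $\eta$ is the unit conormal.
\end{enumerate}
The cone is \emph{rigid} if it is its only balanced bubble, and \emph{rigid mod $2$} if it is its only cyclic balanced bubble.
\end{definition}

\begin{thm}\label{thm C}
Suppose that one tangent flow at $(x_0,t_0)$ is the static flow of a nonresonant regular cone $\C$. Assume that $\C$ is rigid, or that $\C$ is rigid mod $2$ and the flow is cyclic. Then the tangent flow at $(x_0,t_0)$ is unique.
\end{thm}

We now compare these statements with earlier work. For smooth shrinkers, uniqueness is known in the compact, cylindrical and asymptotically conical cases \cite{Sch14,CM15,CS21}. The closest result to ours is due to Fang and Han \cite{FH26a}; see \cite{FH26b} for cylinders over cones. They treat smooth embedded hypersurface flows and cones that are strictly stable, nonresonant, and rigid in a slightly stronger sense. This includes $\C^{p,q}$ for $p+q\ge6$. Theorem \ref{thm C} contains their uniqueness theorem, removes the stability hypothesis, and allows weak flows of any codimension. The new cones in Theorem \ref{thm B}(b) are the unstable ones, in $\R^4$ through $\R^7$, among them the cone over the Clifford torus.

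For transverse planes, uniqueness was proved for certain Lagrangian flows of surfaces by Lotay, Schulze and Sz\'ekelyhidi \cite{LSS22} and by Li and Sz\'ekelyhidi \cite{LS24}. In higher dimensions, the uniqueness theorem of \cite{LS24} requires a connected link. To our knowledge, Theorem \ref{thm B}(a) is new for general flows in every dimension, and for Lagrangian neck pinches when $n\ge3$. Lawlor necks satisfy Definition \ref{defn rigid}(1), so the torque condition is essential here.

We do not prove uniqueness for every regular cone without a hypothesis on $H$. Resonant cones and non-rigid cones remain open, even for $H\in L^\infty L^n$. For example, $\{z_1z_2(z_1+z_2)=1\}\subset\mathbb C^2$ is a nontrivial balanced bubble for a union of three planes.

Like \cite{Sch14,CM15,FH26a}, our proofs go through a {\L}ojasiewicz inequality, based on Simon's \cite{Sim83}. The alternative between a non-concentration estimate and a stationary bubble at the vertex also appears in \cite{LS24,FH26a}. We add three observations. Unstable modes lower the Gaussian area below that of the cone, so the monotonicity formula excludes them. The torque through each end is bounded by the dissipation, so only balanced bubbles matter. Finally, a degree argument shows that planes have no nontrivial cyclic balanced bubbles.

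Section \ref{sect prelim} reduces uniqueness to a discrete inequality. Theorem \ref{thm A} is proved in Section \ref{sect A}, Theorem \ref{thm C} in Section \ref{sect C}, and Theorem \ref{thm B} in Section \ref{sect B}. Appendix \ref{appendix} treats the linearized equation.

\section{Preliminaries}\label{sect prelim}

\subsection{The Rescaled Flow}

Take $(x_0,t_0)=(0,0)$ and let $\C$ be the given tangent flow. By the local monotonicity formula, after a parabolic dilation the flow is defined in $B_3\times[-1,0)$ and satisfies $\mu_t(B_s(x))\le\Lambda s^n$ for $B_s(x)\subset B_3$. A \emph{dilate} is any further parabolic magnification about $(0,0)$. The notation below applies to each dilate, and constants do not depend on the dilate.

For $\tau\ge0$, let $\nu_\tau$ be $\mu_{-e^{-\tau}}$ magnified by $e^{\tau/2}$. Put
$$r=|x|,\qquad \rho=(4\pi)^{-n/2}e^{-r^2/4},\qquad w=x^\perp,\qquad \phi=H+\tfrac12w .$$
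Fix a radially nonincreasing $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and let $\zeta_\tau(x)=\zeta(e^{-\tau/2}x)$. Define
$$\|f\|_\tau^2=\int|f|^2\zeta_\tau\rho\,d\nu_\tau,\qquad F(\tau)=\int\zeta_\tau\rho\,d\nu_\tau,\qquad\Theta=\int_\C\rho .$$

\begin{lem}
For a suitable $C_0$, the function $E(\tau)=F(\tau)-\Theta+C_0e^{-\tau}$ decreases to $0$. For $\sigma<\tau$ and $\xi\in C^1_c(\R^N)$ with $|\xi|\le1$,
\begin{gather}
E(\sigma)-E(\tau)\ge\int_\sigma^\tau\big(\tfrac12\|\phi\|_s^2+e^{-s}\big)\,ds,\label{mono}\\
\Big|\Big[\int\xi\zeta_s\rho\,d\nu_s\Big]_{s=\sigma}^{s=\tau}\Big|\le C\big(E(\sigma)-E(\tau)\big)+\int_\sigma^\tau\!\!\int|D\xi||\phi|\,\zeta_s\rho\,d\nu_s\,ds.\label{cont}
\end{gather}
\end{lem}

\begin{proof}
In these variables, Brakke's inequality for a test function $f\ge0$ is
$$\Big[\int f\rho\,d\nu_s\Big]_{s=\sigma}^{s=\tau}\le\int_\sigma^\tau\!\!\int(\partial_sf+Df\cdot\phi-f|\phi|^2)\rho\,d\nu_s\,ds .$$
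Take $f=\zeta_s$ and use $2|D\zeta_s||\phi|\le\zeta_s|\phi|^2+|D\zeta_s|^2/\zeta_s$. The derivatives of $\zeta_s$ are supported in $\{r\ge e^{s/2}\}$ and contribute at most $Ce^{-s}$. This gives \eqref{mono}. The limit of $F$ is the Gaussian density at $(0,0)$, which is $\Theta$. The choices $f=(1\pm\xi)\zeta_s$ give \eqref{cont}.
\end{proof}

For integers $k\ge1$ set
$$D_k=E(k-1)-E(k+2),\qquad\text{so that } e^{-k}\le D_k\le C.$$
Choose $\xi_j\in C_c^1(\R^N)$ with $\|\xi_j\|_{C^1}\le1$ and dense span. Then
$$d(\nu,\nu')=\sum_j2^{-j}\Big|\int\xi_j\rho\,d(\nu-\nu')\Big|$$
metrizes weak convergence of measures with our area bounds. By \eqref{mono} and \eqref{cont},
\begin{equation}\label{step}
d(\zeta_\sigma\nu_\sigma,\zeta_\tau\nu_\tau)\le C\sqrt{D_k}\qquad\text{for }\sigma,\tau\in[k-1,k+2].
\end{equation}

\begin{definition}
An integer $k\ge1/\epsilon$ is \emph{$\epsilon$-good} if $d(\zeta_\tau\nu_\tau,\mu_\C)\le\epsilon$ for all $\tau\in[k/2,k+2]$. A time $\tau\in[k,k+1]$ is \emph{typical} if
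\begin{itemize}
\item $\nu_\tau$ is an integral varifold with normal mean curvature in $L^2_{loc}$, and is cyclic if the flow is;
\item $\nu_\tau=\lim_{\sigma\nearrow\tau}\nu_\sigma$ and $\|\phi\|_\tau^2\le8D_k$.
\end{itemize}
\end{definition}

By \eqref{mono}, the typical times in $[k,k+1]$ have measure at least $3/4$. We use Brakke's regularity theorem in the following end-time form.

\begin{thm}[\cite{KT14,Whi05,ST22}]\label{thm reg}
Let $\mu^i$ be integral Brakke flows in $W\times[-c,t_i]$, where $W$ is open, $t_i\to0$ and $\mu^i_{t_i}=\lim_{t\nearrow t_i}\mu^i_t$. Suppose that for each $t\in[-c,0)$ the measures $\mu^i_t$ converge to a fixed smooth, properly embedded minimal submanifold $S\subset W$ with multiplicity one. If $x_i\in\spt\mu^i_{t_i}$ and $x_i\to x\in W$, then $x\in S$. Moreover, in a fixed neighborhood of $x$, the $\mu^i_{t_i}$ are multiplicity one graphs over $S$ for large $i$, and they converge smoothly to $S$.
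\end{thm}

\subsection{Graphs Over a Regular Cone}

Let $u(r)=u(r,\cdot)$ be a family of normal fields on $\Sigma\subset\Sph^{N-1}$, and write $\dot u=r\partial_ru$. The \emph{graph} of $u$ consists of the points $r(\omega+u)/\sqrt{1+|u|^2}$. As $u$, $\dot u$ and $\nabla_\Sigma u$ tend to zero,
\begin{equation}\label{w graph}
w=-r\dot u+o(r|\dot u|).
\end{equation}
The linearization of the equation $\phi=0$ at $u=0$ is
\begin{equation}\label{lin}
\ddot y+(n-\tfrac12r^2)\dot y=\cl By .
\end{equation}

For a single normal field $u$ on $\Sigma$, let $\cl A(u)$ be the area of its graph in $\Sph^{N-1}$. Let $\cl M(u)$ be the $L^2$ gradient of $\cl A$, which is comparable to the mean curvature of that graph. By \cite[Theorem 3]{Sim83}, there is $\theta\in(0,1)$ such that
\begin{equation}\label{LS}
|\cl A(u)-|\Sigma||\le C\|\cl M(u)\|_{L^2}^{1+\theta}\qquad\text{when $\|u\|_{C^3}$ is small.}
\end{equation}

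On any smooth submanifold, $\nabla w=-A(x^T,\cdot)$. The Codazzi equation then gives
\begin{equation}\label{jacobi}
\Delta w+\tilde Aw=-H-\nabla_{x^T}H,\qquad\tilde Aw=\sum\langle A_{ij},w\rangle A_{ij}.
\end{equation}
Test this against $\vartheta^2w$, where $\vartheta$ is a cutoff in a bounded region of bounded curvature, and integrate the last term by parts. The result is
\begin{equation}\label{cacc}
\int\vartheta^2|\nabla w|^2\le C_\vartheta\int_{\spt\vartheta}(|w|^2+|H|^2).
\end{equation}

\subsection{Reduction to a Discrete Inequality}

If \eqref{dini} holds, we arrange that $B_3$ lies in the ball appearing there and put $I_k=\int_k^{k+1}\|H\|_\tau\,d\tau$. Then \eqref{dini} gives $\sum I_k<\infty$. If \eqref{dini} is not assumed, put $I_k=0$.

\begin{lem}\label{lem sum}
Suppose there are $\kappa\in(\frac12,1)$ and $\epsilon,C>0$ such that, for every dilate and every $\epsilon$-good $k$,
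$$E(k+1)\le C(D_k+I_k^2)^\kappa .$$
Then the tangent flow is unique.
\end{lem}

\begin{proof}
Let $\alpha=1/(2\kappa)<1$ and let $k$ be $\epsilon$-good. Since $E(k-1)\le E(k+1)+D_k$, we have $E(k-1)^\alpha\le C(\sqrt{D_k}+I_k)$. If $I_k\le\sqrt{D_k}$, it follows that $\sqrt{D_k}\le CD_kE(k-1)^{-\alpha}$. So in every case, by concavity,
\begin{equation}\label{tele}
\sqrt{D_k}\le C\big(E(k-1)^{1-\alpha}-E(k+2)^{1-\alpha}\big)+I_k .
\end{equation}

Let $\epsilon_1\ll\epsilon$. First choose $K$ large, and then choose a dilate far along the sequence that converges to $\C$. Using \eqref{step} between integer times, we can arrange that $K$ is $\epsilon_1$-good, $E(K-1)\le\epsilon_1$ and $\sum_{k\ge K}I_k\le\epsilon_1$.

Suppose that $K,\dots,k$ are $\epsilon$-good. By \eqref{tele} and $D_{k+1}\le\epsilon_1$,
$$\sum_{j=K}^{k+1}\sqrt{D_j}\le C\epsilon_1^{1-\alpha}+\epsilon_1+\sqrt{\epsilon_1}.$$
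By \eqref{step}, $k+1$ is then $\epsilon$-good if $\epsilon_1$ is small. Hence all $k\ge K$ are $\epsilon$-good and $\sum\sqrt{D_k}<\infty$. By \eqref{step} again, $\nu_\tau$ converges as $\tau\to\infty$. A subsequence converges to $\mu_\C$, so this is the limit.
\end{proof}

\section{Uniqueness Under Integral Mean Curvature Bounds}\label{sect A}

Let $k$ be $\epsilon$-good with $\epsilon$ small, and let $\tau\in[k,k+1]$ be typical. By Theorem \ref{thm reg} and compactness, in $\{\frac12<r<4\}$ the measure $\nu_\tau$ is the graph $M$ of a field $u$ that is small in $C^3$. We first express $F(\tau)$ in terms of this annulus and $w$. Nothing is assumed about regularity near the vertex.

Fix $0\le\chi\in C_c^\infty((1,2))$ with $\int_0^\infty(\rho-\chi)r^{n-1}dr=0$, and define
$$\psi(r)=r^{-n}\int_0^r(\rho-\chi)s^{n-1}ds,\qquad\cl K=\frac{\rho-n\psi}{r^2}+\frac\psi2,\qquad\Psi(r)=r^{-n}\int_{M\cap\partial B_r}|x^T| .$$
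The function $\psi$ is smooth at the origin, $\psi(0)=\rho(0)/n$, and $|\psi|+|\cl K|\le C\rho$.

\begin{lem}\label{lem poho}
With this notation,
$$F(\tau)-\Theta=\int_1^2\chi\,(\Psi-|\Sigma|)\,r^{n-1}dr+\int\cl K|w|^2\zeta_\tau\,d\nu_\tau+O\big(\|w\|_\tau\|\phi\|_\tau+e^{-\tau}\big).$$
\end{lem}

\begin{proof}
The tangential divergence of $\psi x$ is $\rho-\chi-\psi'|w|^2/r$. The first variation formula for $\zeta_\tau\psi x$ therefore gives
$$\int(\rho-\chi)\zeta_\tau\,d\nu_\tau=\int\Big(\frac{\psi'}r|w|^2-\psi H\cdot w\Big)\zeta_\tau\,d\nu_\tau+O(e^{-\tau}).$$
By the coarea formula,
$$\int\chi\,d\nu_\tau=\int_1^2\chi\Psi r^{n-1}dr+\int\chi r^{-2}|w|^2d\nu_\tau .$$
Add these identities. Then use $H=\phi-\frac12w$, $r\psi'+\chi=\rho-n\psi$ and $\Theta=|\Sigma|\int\chi r^{n-1}dr$.
\end{proof}

\begin{prop}\label{prop crude}
We have $E(\tau)\le C(\|w\|_\tau^2+D_k)^{(1+\theta)/2}$.
\end{prop}

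\begin{proof}
Let $r\in[1,2]$. Since $|x^T|^2=r^2-|w|^2$,
$$|\Psi(r)-\cl A(u(r))|\le C\int_{M\cap\partial B_r}|w|^2 .$$
Let $\eta=x^T/|x^T|$. The mean curvature of $M\cap\partial B_r$ in $\R^N$ is $H-A(\eta,\eta)$ plus a bounded multiple of $\eta$. We have $|A(\eta,\eta)|\le C|\nabla w|$, and the component of $\eta$ tangent to the sphere has length $|w|/r$. Hence
$$|\cl M(u(r))|\le C(|H|+|w|+|\nabla w|).$$
By \eqref{cacc}, $\int_1^2\|\cl M(u(r))\|^2_{L^2}\,dr\le C(\|w\|_\tau^2+D_k)$. Now apply \eqref{LS} to each $u(r)$ and use Lemma \ref{lem poho}, recalling that $e^{-\tau}\le D_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Choose a typical $\tau\in[k,k+1]$ with $\|H\|_\tau\le4I_k$. Since $w=2(\phi-H)$, Proposition \ref{prop crude} gives
$$E(k+1)\le E(\tau)\le C(D_k+I_k^2)^{(1+\theta)/2},$$
and Lemma \ref{lem sum} applies.

For the last assertion, H\"older's inequality and the area ratio bounds give
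$$\int_{B_{r_0}}|H|^2\Phi_{0,0}\,d\mu_t\le C|t|^{-n/p}\|H\|^2_{L^p(B_{r_0},\mu_t)} .$$
The function $|t|^{-\frac12-\frac n{2p}}$ lies in the dual space $L^{q'}$ near $0$ when $\frac np+\frac2q<1$.
\end{proof}

\section{Uniqueness Without Mean Curvature Bounds}\label{sect C}

In this section we assume the hypotheses of Theorem \ref{thm C}. Choose $\gamma\in(-\frac n2,1-\frac n2)$ so close to $1-\frac n2$ that no $\gamma_j^\pm$ has real part in $[\gamma,1-\frac n2)$ and
$$\kappa:=\frac{1-\gamma}n\qquad\text{satisfies}\qquad1<2\kappa<1+\theta .$$
By Lemma \ref{lem sum}, Theorem \ref{thm C} is a consequence of the following inequality.

\begin{prop}\label{prop main}
There are $\epsilon,C>0$ such that $E(k+1)\le CD_k^\kappa$ for every dilate and every $\epsilon$-good $k$.
\end{prop}

Suppose this fails. Then there are dilates with $(1/i)$-good integers $k_i$ and typical times $\tau_i\in[k_i,k_i+1]$ such that
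\begin{equation}\label{contra}
E(\tau_i)/D_{k_i}^\kappa\to\infty .
\end{equation}
We suppress $i$, write $\nu=\nu_\tau$ and $D=D_k$, and pass to subsequences freely. All limits are taken as $i\to\infty$. We have $D\to0$. By Allard's compactness theorem $\nu\to\C$ as varifolds, and so $\|w\|_\tau\to0$. Define $b>0$ by
\begin{equation}\label{defn b}
b^2=D^\kappa+\|w\|_\tau^2+\sup_{0<s\le1}s^{-n-2\gamma}\int_{B_s}|w|^2d\nu .
\end{equation}
Since $\int_{B_s}|w|^2d\nu\le\Lambda s^{n+2}$, the supremum is finite and $b\to0$. Set
$$r_*=b^{1/(1-\gamma)},\qquad r^*=e^{\tau/4}.$$
Then
\begin{equation}\label{scales}
b^2=r_*^{2n\kappa}\le r_*^n,\qquad e^{-\tau}\le D\le r_*^{2n},\qquad D=o(b^2).
\end{equation}
We write $\nu^s$ for $\nu$ magnified by $1/s$. The aim is to show that each of the three terms in \eqref{defn b} is $o(b^2)$, which is absurd.

\subsection{The Graphical Region}

\begin{lem}\label{lem graph}
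For every $m$ and $\delta>0$ there is $L$ with the following property. For large $i$, in $\{Lr_*\le r\le r^*\}$ the measure $\nu$ is the graph of a field $u$ whose derivatives in $(\log r,\omega)$ of orders $0,\dots,m$ are bounded by $\delta$.
\end{lem}

\begin{proof}
Let $x\in\spt\nu$ be a sequence of points such that $s=|x|$ satisfies $s/r_*\to\infty$ and $s\le r^*$. We claim that $\nu^s\to\C$ smoothly in a fixed neighborhood of $\lim x/s$. Given the claim, for suitable $L$ the support is a single-valued graph, with the stated bounds, over an open and closed subset of $[Lr_*,r^*]\times\Sigma$. This subset contains $\{1\}\times\Sigma$, so it is everything.

If $s$ has a finite positive limit, the claim follows directly from Theorem \ref{thm reg}.

If $s\to\infty$, consider the Brakke flow whose slice at time $t$ is $\nu_{\tau-2\log s-\log(-t)}$ scaled by $\sqrt{-t}$. Its slice at time $-s^{-2}$ is $\nu^s$. For fixed $t\in[-1,0)$ and large $i$, the subscript lies in $[\tau/2,\tau]$. So the slices at time $t$ converge to $\C$, and Theorem \ref{thm reg} applies.

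Finally suppose $s\to0$. Let $\xi\in C_c^1(B_1)$ and $r_*\le\sigma\le1$. The first variation formula for $\xi(x/\sigma)x$ gives
$$\sigma\frac d{d\sigma}\int\xi\,d\nu^\sigma=\sigma^{-n}\int\big(\xi(x/\sigma)\,H\cdot w-\sigma^{-1}D\xi(x/\sigma)\cdot w\big)\,d\nu .$$
By \eqref{scales}, $\int_{B_\sigma}|H|^2d\nu\le C(D+\sigma^{n+2})\le C\sigma^{n-2}$. The right side is therefore bounded by
$$C_\xi\Big(\sigma^{-n-2}\int_{B_\sigma}|w|^2d\nu\Big)^{1/2}\le C_\xi(r_*/\sigma)^{1-\gamma}.$$
Integrating from $Rs$ to $1$, for each fixed $R$, shows that $\nu^s\to\C$ as measures.

Now apply \eqref{cont} to a test function $\xi(x/s)$ on a time interval of length $O(s^2)$ ending at $\tau$. Its right side is at most $C_\xi(D+\sqrt{Ds^n})=o(s^n)$. Thus the parabolic magnifications of the flow by $1/s$ about the origin of this time-slice converge to the static cone at all earlier times. Theorem \ref{thm reg} applies once more.
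\end{proof}

From now on fix a small $\delta$, a large $m$, and the corresponding $L$. Lemma \ref{lem graph} also shows that $u\to0$ smoothly on compact subsets of $(0,\infty)\times\Sigma$.

\begin{lem}\label{lem tail}
For each $R\ge1$,
$$\int_{\{r\ge2R\}}|w|^2\zeta_\tau\rho\,d\nu\le(CR^{-2}+o(1))\,b^2 .$$
\end{lem}

\begin{proof}
On $\{1\le r\le r^*\}$ we have $|A|\le C/r$ and $|x^T|\ge r/2$. There \eqref{jacobi} reads
$$\Delta w-\tfrac12\nabla_{x^T}w=\tfrac12w-\tilde Aw-\phi-\nabla_{x^T}\phi .$$
Let $f\ge0$ be smooth and supported in this region, and put $W=fw$. Testing against $f^2\rho w$ and integrating the last term by parts gives
$$\int|\nabla W|^2\rho\le C\int(f^2+|\nabla f|^2)|w|^2\rho+C\int fr|\phi|\big(|\nabla W|+|\nabla f||w|+r|W|\big)\rho .$$
The divergence theorem for $|W|^2\rho\,x^T$ gives the Gaussian inequality (compare \cite{Eck00})
$$\int r^2|W|^2\rho\le C\int(|\nabla W|^2+|W|^2)\rho .$$
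Together these yield
$$\int r^2f^2|w|^2\rho\le C\int\big((f^2+|\nabla f|^2)|w|^2+r^2f^2|\phi|^2\big)\rho .$$
Take $f=\vartheta/r$, where the cutoff $\vartheta$ is supported in $[R,r^*]$ and equals $1$ on $[2R,r^*/2]$. The right side is at most $CR^{-2}b^2+CD$. The region $\{r\ge r^*/2\}$ contributes $O(e^{-\tau})=o(b^2)$.
\end{proof}

\subsection{The Averaged Link}

The Gaussian average of the slices of $\nu$ is much closer to being minimal than the individual slices are. This is why we need no integrability assumption on $\C$.

\begin{lem}\label{lem avg}
There is a normal field $\bar u$ on $\Sigma$, tending to $0$ in $C^m$, such that
$$\|\bar u-u(1)\|_{L^2}\le Cb,\qquad\|\cl M(\bar u)\|_{L^2}^{1+\theta}=o(b^2).$$
In particular, $\cl A(\bar u)=|\Sigma|+o(b^2)$ and $\|\cl M(\bar u)\|_{L^2}=o(b)$.
\end{lem}

\begin{proof}
Let $\vartheta(r)$ be a cutoff supported in $[Lr_*,r^*]$, equal to $1$ on $[2Lr_*,r^*/2]$, with $|\dot\vartheta|\le C$. Let $\mathfrak m$ be the probability measure proportional to $\vartheta\rho r^{n-1}dr$, and set $\bar u=\int u(r)\,d\mathfrak m$. Dominated convergence gives $\bar u\to0$ in $C^m$.

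By \eqref{w graph} and \eqref{defn b},
$$\int_{s/2}^s\|\dot u\|_{L^2}^2\frac{dr}r\le Cb^2s^{2\gamma-2}\qquad(2Lr_*\le s\le1).$$
Summing over dyadic intervals gives $\|u(r)-u(1)\|_{L^2}\le Cbr^{\gamma-1}$ for $Lr_*\le r\le1$. For $r\ge1$, the one-dimensional Gaussian Poincar\'e inequality gives
$$\int_1^{r^*}\|u(r)-u(1)\|^2_{L^2}\,\rho r^{n-1}dr\le C\int_1^{r^*}\|\partial_ru\|^2_{L^2}\,\rho r^{n-1}dr\le Cb^2 .$$
Since $n+\gamma>1$, these bounds imply $\|\bar u-u(1)\|_{L^2}\le Cb$. Since $n+2\gamma-2<0$ and $b^2r_*^{n+2\gamma-2}=r_*^n$, they also imply
\begin{equation}\label{variance}
\int\big(\|\dot u\|_{L^2}^2+\|u(r)-\bar u\|^2_{L^2}\big)\,d\mathfrak m\le Cr_*^n .
\end{equation}

The area element of the graph is $r^{n-1}\cl L(\omega,u,\nabla_\Sigma u,\dot u)\,dr\,d\omega$. Here $\cl L$ is smooth and even in $\dot u$, and at $\dot u=0$ it is the integrand of $\cl A$. Vary $u$ in the direction $\vartheta(r)\varphi(\omega)$, where $\|\varphi\|_{C^1}\le1$. This variation preserves $|x|$, and the first variation of Gaussian area is $O(\|\phi\|_\tau)=O(r_*^n)$. The terms containing $\dot\vartheta$ are $O(r_*^n+e^{-\tau})$. All other terms involving $\dot u$ are $O(|\dot u|^2)$. So \eqref{variance} gives
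$$\Big|\int\langle\cl M(u(r)),\varphi\rangle\,d\mathfrak m\Big|\le Cr_*^n .$$

Expand the integrand about $\bar u$. The linear term has mean zero. By interpolation, the remainder is bounded by
$$C\|u(r)-\bar u\|_{W^{1,2}}^2\le C\|u(r)-\bar u\|_{L^2}^{2(1-1/m)}.$$
Write $g=\cl M(\bar u)$. Jensen's inequality and \eqref{variance} now give
$$|\langle g,\varphi\rangle|\le Cr_*^{n(1-1/m)}\|\varphi\|_{C^1}\qquad\text{for every }\varphi .$$
Take $\varphi=g$. As $g$ is bounded in $C^{m-2}$, we have $\|g\|_{C^1}\le C\|g\|_{L^2}^{1-\epsilon_m}$, where $\epsilon_m\to0$ as $m\to\infty$. Thus $\|g\|_{L^2}^{1+\epsilon_m}\le Cr_*^{n(1-1/m)}$. Because $1+\theta>2\kappa$, for large $m$ this gives $\|g\|_{L^2}^{1+\theta}=o(r_*^{2n\kappa})=o(b^2)$. The final assertions follow from \eqref{LS} and $\theta<1$.
\end{proof}

\subsection{The Limit at the Parabolic Scale}

\begin{lem}\label{lem outer}
We have $E(\tau)+\|w\|_\tau^2=o(b^2)$.
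\end{lem}

\begin{proof}
The fields $(u-\bar u)/b$ are bounded in $L^2_{loc}((0,\infty)\times\Sigma)$. The graph of $u$ and the cone over the graph of $\bar u$ both solve $\phi=0$ up to errors that are $o(b)$ in $L^2_{loc}$. Subtracting the two equations gives a linear elliptic system whose coefficients converge to those of \eqref{lin}. Hence $(u-\bar u)/b$ is bounded in $W^{2,2}_{loc}$, and it converges in $W^{1,2}_{loc}$ to a solution $y$ of \eqref{lin}.

By \eqref{w graph}, $w/b\to-r\dot y$ in $L^2_{loc}$. No mass is lost at the origin, by \eqref{defn b} and $n+2\gamma>0$. None is lost at infinity, by Lemma \ref{lem tail}. Therefore
\begin{equation}\label{y bounds}
\frac{\|w\|_\tau^2}{b^2}\to\int_\C r^2|\dot y|^2\rho\le1,\qquad\int_{\C\cap B_s}r^2|\dot y|^2\le s^{n+2\gamma}\quad(s\le1).
\end{equation}

Expand $\cl A(u(r))$ to second order about $\bar u$. By Lemma \ref{lem avg}, the terms of order zero and one equal $|\Sigma|+o(b^2)$. Using also $|x^T|=\sqrt{r^2-|w|^2}$, we obtain
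$$b^{-2}(\Psi-|\Sigma|)\to\tfrac12\int_\Sigma\big(\langle y,\cl By\rangle-|\dot y|^2\big)\qquad\text{in }L^1(1,2).$$
Let $y_j(r)$ be the coefficients of $y$ in an orthonormal eigenbasis of $\cl B$. Lemma \ref{lem poho} and \eqref{scales} give
\begin{gather*}
\frac{E(\tau)}{b^2}\to\sum_jQ_j,\\
Q_j=\int_0^\infty\Big(\tfrac12\chi\,(\beta_jy_j^2-\dot y_j^2)+r^2\cl K\dot y_j^2\Big)r^{n-1}dr .
\end{gather*}

We apply Lemma \ref{lem ode}, using \eqref{y bounds} and nonresonance. If $\lambda_j>0$, then $\gamma_j^-<\gamma$, so $\dot y_j=0$ and $Q_j=0$. If $\lambda_j\le0$, then $Q_j<0$ unless $y_j=0$. But $E(\tau)\ge0$. Hence $\dot y=0$ and every $Q_j$ vanishes, which proves the lemma.
\end{proof}

\subsection{The Limit at the Vertex}

\begin{proof}[Proof of Proposition \ref{prop main}]
By Lemma \ref{lem outer} and \eqref{contra}, the first two terms in \eqref{defn b} are $o(b^2)$. In particular,
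\begin{equation}\label{small D}
\sqrt D=o(r_*^n).
\end{equation}
So there are radii $s\le1$ with $\int_{B_s}|w|^2d\nu\ge\frac12b^2s^{n+2\gamma}$. They tend to $0$, because $\|w\|_\tau=o(b)$. They satisfy $s\ge cr_*$, because the integral is at most $\Lambda s^{n+2}$. With $a=(r_*/s)^{1-\gamma}$, we have
\begin{equation}\label{blowup}
\int_{B_1}|w|^2d\nu^s\ge\frac{a^2}2,\qquad\int_{B_R}|w|^2d\nu^s\le a^2R^{n+2\gamma}\quad(0<R\le1/s).
\end{equation}
Since $4-n-2\gamma>0$ and $D=o(b^2)$, for each fixed $R$ we also have
$$\int_{B_R}|H|^2d\nu^s\le Cs^{2-n}D+Cs^4a^2R^{n+2\gamma}=o(a^2).$$

\emph{Case 1: $a\to0$.} By Lemma \ref{lem graph}, $\nu^s\to\C$ smoothly away from the origin. By \eqref{jacobi} and \eqref{cacc}, $w/a$ converges in $L^2_{loc}$ to a Jacobi field $w_\infty$ on $\C\setminus\{0\}$. By \eqref{blowup}, $w_\infty\ne0$ and
$$\int_{\C\cap B_R}|w_\infty|^2\le R^{n+2\gamma}\qquad\text{for all }R>0 .$$
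Each coefficient of $w_\infty$ in the eigenbasis of $\cl B$ is a combination of $r^{\gamma_j^\pm}$, with a logarithm if $\lambda_j=0$. No exponent has real part $\gamma$. Letting $R\to0$ and $R\to\infty$ shows that every coefficient vanishes, a contradiction.

\emph{Case 2: $a$ has a positive limit.} Then $s$ is comparable to $r_*$, and $\nu^s$ converges to a stationary integral varifold $V$. If the flow is cyclic, so is $V$ \cite[Theorem 3.3]{Whi09}. By \eqref{blowup}, $V$ is not a cone.

By Lemma \ref{lem graph}, outside a compact set the convergence is in $C^1$, and $V$ is the graph of a field $u_\infty$ that tends to $0$ at infinity together with its derivatives. By \eqref{blowup}, the root mean square of $\dot u_\infty$ on dyadic annuli is $O(r^{\gamma-1})$. Integrating from infinity and applying elliptic estimates gives Definition \ref{defn rigid}(1).

It remains to compute the torques. Fix a component $\Sigma'$ of $\Sigma$, a large $R$, and a skew-symmetric $Z$. Let $M'$ be the graph of $u$ over $[Rs,r^*]\times\Sigma'$. The tangential divergence of $\rho Zx$ is $\frac12\rho\,w\cdot Zx$, so
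$$\int_{\partial M'}\rho\,Zx\cdot\eta=\int_{M'}\rho\,\phi\cdot Zx=O(\sqrt D).$$
The outer boundary contributes $O(e^{-\tau})$, and $\rho$ is constant on the inner boundary. The torque of the corresponding end of $\nu^s$ at radius $R$ is thus $O(s^{-n}\sqrt D)$. This tends to $0$ by \eqref{small D}. So $V$ is a balanced bubble other than $\C$, contrary to the rigidity hypothesis.
\end{proof}

\section{Rigidity of Planes and Quadratic Cones}\label{sect B}

\subsection{Unions of Planes}

Minimal cycles asymptotic to two planes with equality in the angle criterion are classified in \cite{LW26}; see also \cite{Lee26}. The next result allows arbitrary angles but assumes that the ends are balanced. The function in its last step is modeled on the function $|zw|$ of \cite{LSS22}.

\begin{prop}\label{prop planes}
Let $P_1,\dots,P_m\subset\R^N$ be $n$-planes whose sum is direct. Then $\C=\bigcup P_j$ is rigid mod $2$.
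\end{prop}

\begin{proof}
Let $V$ be a cyclic balanced bubble. Its $j$th end is the graph of a map $v_j$ from an exterior domain in $P_j$ to $P_j^\perp$.

\emph{Step 1: asymptotics.} The minimal surface system gives $\Delta v_j=O(r^{3\gamma-4})$, and $3\gamma-2<-n$. Since $v_j$ decays, expansion in spherical harmonics gives
$$v_j=c_jr^{2-n}+r^{-n}T_jx+O(r^{-n}),$$
with the corresponding bounds for derivatives. Here $c_j\in P_j^\perp$, $c_j=0$ if $n=2$, and $T_j:P_j\to P_j^\perp$ is linear.

Let $Z$ equal $T_j$ on $P_j$ and $-T_j^*$ on $P_j^\perp$. The torque of the $j$th end can be computed over $P_j\cap\partial B_R$, where it equals
$$\int_{P_j\cap\partial B_R}\frac{T_jx}R\cdot(r\partial_rv_j-v_j)+o(1)=-n\int_{P_j\cap\Sph^{N-1}}|T_j\omega|^2+o(1)$$
as $R\to\infty$. The term containing $c_j$ drops out because it is odd. Hence $T_j=0$.

\emph{Step 2: a degree argument.} Let $\pi_j:\R^N\to P_j$ be linear, equal to the identity on $P_j$ and to zero on the other planes. Let $e_1,\dots,e_n$ be an orthonormal basis of $P_1$. Define
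$$f_a(x)=e_a\cdot\pi_1x,\qquad G(x)=(f_1(x),f_2(x),x\cdot e_3,\dots,x\cdot e_n).$$
Let $\Omega_R$ be the compact part of $V$ bounded by the graphs over the spheres $P_j\cap\partial B_R$. Below, $\nabla$ is the gradient along $V$ and $\omega_n$ is the volume of the unit ball. Stationarity gives
\begin{equation}\label{energy}
\int_{\Omega_R}|\nabla f_a|^2d\mu_V=\int_{\partial\Omega_R}f_a\,\partial_\eta f_a=\omega_nR^n+O(R^{-1}).
\end{equation}
Indeed, on the first end $f_a=x\cdot e_a+f_a(c_1)r^{2-n}+O(r^{-n})$, where $x\in P_1$ is the base point, and the terms linear in $c_1$ are odd. On the other ends $f_a=f_a(c_j)r^{2-n}+O(r^{-n})$.

The map $G$ sends the first boundary sphere to an $O(R^{-n})$ perturbation of a round sphere of radius $R$ in $\R^n$. It sends the other boundary spheres into the convex set
$$\Big\{|z|\le CR,\ |(z_1,z_2)|\le C\max_j|c_j|R^{2-n}+CR^{-n}\Big\},$$
whose volume is $O(R^{-1})$. Because $V$ is cyclic, the mod $2$ degree of $G|_{\Omega_R}$ is the winding number of $G|_{\partial\Omega_R}$. It is therefore odd on a set of measure at least $\omega_nR^n-O(R^{-1})$. By the area formula, the Jacobian $J$ of $G$ along $V$ satisfies
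$$\int_{\Omega_R}J\,d\mu_V\ge\omega_nR^n-O(R^{-1}).$$
On the other hand, pointwise,
$$J\le|\nabla f_1\wedge\nabla f_2|\prod_{a\ge3}|e_a^T|\le\tfrac12\big(|\nabla f_1|^2+|\nabla f_2|^2\big).$$
Compare with \eqref{energy} and let $R\to\infty$. It follows that equality holds almost everywhere.

We may permute the basis. So, almost everywhere, the vectors $\nabla f_a$ are orthogonal and have a common length $l_1$. If $n\ge3$ and $l_1\ne0$, then every $e_a$ is tangent to $V$. Thus for $n\geq 3$ the first end is parallel to $P_1$, and $c_1=0$. The same holds for each plane. Hence $v_j=O(r^{-n})$, and $\pi_j$ is conformal, with some factor $l_j\ge0$, on almost every tangent plane $T$.

\emph{Step 3: the maximum principle.} For $i\ne j$, let $g=|\pi_ix|^2|\pi_jx|^2$. On $\spt V$ we have $g=O(r^{2-2n})$, so $g\to0$ at infinity. By Step 2,
$$\tr_TD^2g\ge2n\big(l_i^2|\pi_jx|^2+l_j^2|\pi_ix|^2\big)-8l_il_j|\pi_ix||\pi_jx|\ge0 .$$
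Let $\vartheta$ be smooth, zero on $[0,\epsilon]$, with $\vartheta'>0$ on $(\epsilon,\infty)$. The first variation formula for $\vartheta(g)Dg$ shows that $\nabla g=0$ almost everywhere on $\{g>\epsilon\}$. The formula for $\vartheta(g)x$ then shows that $\int\vartheta(g)\,d\mu_V=0$. Hence $g=0$ on $\spt V$.

The same argument applies to the square of any linear function that vanishes on all the $P_j$. Therefore $\spt V\subset\C$, and the constancy theorem gives $V=\C$.
\end{proof}

\subsection{Unstable Quadratic Cones}

Mazet \cite{Maz14} classified the smooth minimal hypersurfaces asymptotic to $\C^{p,q}$ by the method of moving planes. A bubble may be singular, so we use the varifold version of that method, due to Haslhofer, Hershkovits and White \cite{HHW}. It rests on two facts about stationary integral varifolds of codimension one.

\begin{itemize}
\item \emph{Maximum principle} \cite{SW89}. If the support lies locally on one side of a smooth minimal hypersurface and touches it, then it contains that hypersurface near the point of contact.
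\item \emph{Hopf lemma} \cite[Theorem 3.1]{HHW}. Call a point \emph{tame} if each tangent cone there is smooth with multiplicity one off an $\cl H^{n-1}$-null set. Let $X$ be a tame point of two such varifolds, and let $\mathbb H$ be an open half-space with $X\in\partial\mathbb H$. Suppose that their regular parts are disjoint in $\mathbb H$ and that neither has $\partial\mathbb H$ as a tangent cone at $X$. Then both are smooth at $X$, with distinct tangent planes.
\end{itemize}

\begin{prop}\label{prop quad}
If $p,q\ge1$ and $p+q\le5$, then $\C=\C^{p,q}$ is rigid mod $2$.
\end{prop}

\begin{proof}
Let $V$ be a cyclic balanced bubble, with support $M\subset\R^{n+1}$, where $n=p+q+1$.

\emph{Step 1: tameness.} Direct computation shows that each of these six cones has density at most $\pi/2$. By monotonicity, $V$ and its iterated tangent cones have density less than $2$ everywhere. They are cyclic, so none of them is a union of three half-hyperplanes. An iterated tangent cone with an $(n-1)$-dimensional spine is therefore a multiplicity one hyperplane. By Allard's theorem and Almgren's stratification, every point of $M$ is tame.

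\emph{Step 2: the far region.} By Definition \ref{defn rigid}(1), there is a smooth function $g$ on $\R^{n+1}$, with $|Dg|=O(|X|^\gamma)$, such that
$$q|x|^2-p|y|^2=g(X)\qquad\text{for all $X=(x,y)\in M$ outside a compact set.}$$
Fix a unit vector $e\in\R^{p+1}\times\{0\}$ and put $h(X)=X\cdot e$. Let $X\in M$ with $R=|X|$ large. The line through $X$ parallel to $e$ stays at distance at least $cR$ from the origin. If it meets $M$ at a second point $X'$, then
$$q\big(h(X)^2-h(X')^2\big)=g(X)-g(X'),$$
so $|h(X)+h(X')|\le CR^\gamma$. If it is tangent to $M$ at $X$, then $2qh(X)=D_eg(X)$, so $|h(X)|\le CR^\gamma$. Recall that $\gamma<0$.

\emph{Step 3: moving planes.} Let $\cl T\subset\R$ consist of
\begin{enumerate}
\item the numbers $\frac12(h(X)+h(X'))$, for distinct $X,X'\in M$ on a line parallel to $e$;
\item the numbers $h(X)$, for $X\in M$ singular or with $e\in T_XM$.
\end{enumerate}
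For $s_0>0$, Step 2 shows that the points contributing to $\cl T\cap[s_0,\infty)$ lie in a bounded set. Also $\cl T\cap[s_0,\infty)$ is closed, since pairs of type (1) can collapse only to points of type (2). Suppose that $\cl T$ has a positive element, and let $s$ be the largest.

Then $M\cap\{h>s\}$ is a smooth graph $\{h=\varphi\}$ over an open set $\Omega\subset e^\perp$. Over $\Omega$, the rest of $M$ lies in $\{h\le2s-\varphi\}$. By the maximum principle, the subset of $\Omega$ over which the reflected graph $\{h=2s-\varphi\}$ lies in $M$ is open and closed. If it were nonempty, Step 2 would give a bounded component of $\Omega$ on which $\varphi$ is bounded. Since $M$ is closed, $\varphi\to s$ at the boundary of this component. Then $\varphi$ would have an interior maximum larger than $s$, which is impossible for a minimal graph.

So $s$ is not of type (1). This means that $M$ and its reflection in $\{h=s\}$ are disjoint in $\{h<s\}$. Let $X\in M$ with $h(X)=s$. If $\{h=s\}$ is a tangent cone at $X$, then $X$ is regular by Allard's theorem, and $e\notin T_XM$. Otherwise, the Hopf lemma gives the same conclusion. So $s$ is not of type (2) either, a contradiction. Hence $\cl T\subset(-\infty,0]$.

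\emph{Step 4: symmetry.} Steps 2 and 3 apply to every unit vector $e$ in either factor of $\R^{p+1}\times\R^{q+1}$. Thus $M\setminus\{0\}$ is smooth, and any such $e$ that is tangent to $M$ at $X\neq 0$ is orthogonal to $X$. If $(\mathbf n_1,\mathbf n_2)$ is the normal at $(x,y)$, this says that $x\in\R\mathbf n_1$ and $y\in\R\mathbf n_2$. So $M$ is invariant under $SO(p+1)\times SO(q+1)$.

The end of $M$ is then the graph of a scalar function $u(r)=O(r^{\gamma-1})$ with
$$\ddot u+n\dot u+2(n-1)u=O(u^2+\dot u^2).$$
For $3\le n\le6$, both characteristic roots have real part $-n/2$. A nonzero solution tending to $0$ therefore has $|u|+|\dot u|\ge r^{-n/2-\epsilon}$ for large $r$, for every $\epsilon>0$. As $\gamma-1<-n/2$, we conclude that $u=0$. By analyticity, $M\supset\C$. The density of $V$ at the origin is thus at least its density at infinity. So $V$ is a cone, and $V=\C$.
\end{proof}

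\begin{proof}[Proof of Theorem \ref{thm B}]
For a union of planes, the $\gamma_j^+$ are nonnegative integers. Part (a) therefore follows from Theorem \ref{thm C} and Proposition \ref{prop planes}.

On the link of $\C^{p,q}$ we have $\cl B=-\Delta-2(n-1)$, and the first nonzero eigenvalue of $-\Delta$ is $n-1$. So $\gamma_j^+\ge0$ for $j\ge2$. If $p+q\le5$, then $\lambda_1<0$ and $\gamma_1^+$ is not real. The cone is thus nonresonant, and Theorem \ref{thm C} and Proposition \ref{prop quad} apply.

If $p+q\ge6$, then $\gamma_1^+\in[-2,-1)$, so the cone is again nonresonant. In this range Fang and Han verify their condition (S3) \cite[Corollary 1.2 and its proof]{FH26a}. It states that $\C^{p,q}$ is the only stationary integral varifold with finite area ratios, blow-down $\C^{p,q}$, and
$$\int\dist(X,\C^{p,q})^2(1+|X|^2)^{-1}<\infty .$$
Every balanced bubble has these properties. So the cone is rigid, and Theorem \ref{thm C} applies.
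\end{proof}

\appendix
\section{The Linearized Equation}\label{appendix}

We keep the functions $\chi$, $\psi$ and $\cl K$ of Section \ref{sect A}.

\begin{lem}\label{lem ode}
Let $\beta\in\R$, $\lambda=\beta+\frac{n^2}4$ and $\gamma^\pm=1-\frac n2\pm\sqrt\lambda$. Assume that $\gamma^+$ is not a negative odd integer. Let $y$ be a real solution of
$$\ddot y+(n-\tfrac12r^2)\dot y=\beta y\quad\text{on }(0,\infty),\qquad\int_1^\infty\dot y^2\rho\,r^{n+1}dr<\infty .$$
Put $\mathfrak a=\frac12(\beta y^2-\dot y^2)$.
\begin{enumerate}
\item If $\lambda>0$ and $\int_0^s\dot y^2r^{n+1}dr=O(s^{n+2\gamma})$ as $s\to0$ for some $\gamma>\gamma^-$, then $\dot y=0$ and $\beta y=0$.
\item If $\lambda\le0$ and $y\ne0$, then
$$Q:=\int_0^\infty(\chi\mathfrak a+r^2\cl K\dot y^2)\,r^{n-1}dr<0 .$$
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\lambda\ge0$, and put $\alpha=\gamma^+-1$. One solution is $y^+=\sum_{k\geq 0} c_kr^{\alpha+2k}$, where
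$$c_0=1,\qquad(2k+2)(2k+2+2\sqrt\lambda)\,c_{k+1}=\tfrac12(\alpha+2k)\,c_k .$$
If $\alpha=0$, then $y^+=1$ and $\beta=0$. Otherwise the assumption on $\gamma^+$ shows that the series does not terminate, and $c_{k+1}/c_k\sim1/(4k)$. Then $|\dot y^+|\ge e^{r^2/5}$ for large $r$, which violates the integrability condition.

If $\lambda>0$, every solution that is not a multiple of $y^+$ has $r\dot y\sim cr^{\gamma^-}$ at the origin, with $c\ne0$. The growth hypothesis in (1) excludes this, and (1) follows.

Now let $\lambda\le0$. We have
$$\dot{\mathfrak a}=(n-\tfrac12r^2)\dot y^2,\qquad r^2\cl K=\rho-(n-\tfrac12r^2)\psi,\qquad(r^n\psi)'=(\rho-\chi)r^{n-1}.$$
Hence
$$(\chi\mathfrak a+r^2\cl K\dot y^2)\,r^{n-1}=\frac d{dr}\Big[r^n\big(\tfrac12\rho\,y\dot y-\psi\mathfrak a\big)\Big].$$
The function $r^{1-\gamma^+}y$ solves Kummer's equation in the variable $r^2/4$. So at infinity, either $y$ and $\dot y$ are bounded, or they grow like $e^{r^2/4}$ times a power of $r$. The second case is excluded, and there is no boundary term at infinity.

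At the origin, put $z=r^{n/2}y$. Then
$$\ddot z-\lambda z=\tfrac12r^2(\dot z-\tfrac n2z),$$
so $z$ and $\dot z$ are $O(|\log r|)$. Since $\psi=\rho(0)/n+O(r^2)$, we find
$$Q=-\frac{\rho(0)}{2n}\lim_{r\to0}\,(\dot z^2-\lambda z^2).$$
If $\lambda<0$, the quantity $\dot z^2-\lambda z^2$ is positive and its logarithm has $r\partial_r$-derivative $O(r^2)$. Its limit is therefore positive. If $\lambda=0$, the limit is the square of the coefficient of $\log r$ in $z$. That coefficient vanishes only for multiples of $y^+$. These are excluded by the first paragraph, since $\alpha=-n/2\ne0$. This proves (2).
\end{proof}

\begin{thebibliography}{FH26b}

\bibitem[CM15]{CM15} T. H. Colding and W. P. Minicozzi II, \emph{Uniqueness of blowups and {\L}ojasiewicz inequalities}, Ann. of Math. 182 (2015).

\bibitem[CS21]{CS21} O. Chodosh and F. Schulze, \emph{Uniqueness of asymptotically conical tangent flows}, Duke Math. J. 170 (2021).

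\bibitem[Eck00]{Eck00} K. Ecker, \emph{Logarithmic Sobolev inequalities on submanifolds of Euclidean space}, J. Reine Angew. Math. 522 (2000).

\bibitem[FH26a]{FH26a} H. Fang and Y. Han, \emph{Uniqueness of tangent flows in mean curvature flow (I): smooth minimal cone}, arXiv:2611.22105.

\bibitem[FH26b]{FH26b} H. Fang and Y. Han, \emph{Uniqueness of tangent flows in mean curvature flow (II): cylinders over smooth minimal cones}, arXiv:2611.36928.

\bibitem[HHW20]{HHW} R. Haslhofer, O. Hershkovits and B. White, \emph{Moving plane method for varifolds and applications}, arXiv:2003.01505.

\bibitem[KT14]{KT14} K. Kasai and Y. Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations 50 (2014).

\bibitem[Lee26]{Lee26} J. Lee, \emph{Stationary integral cycles asymptotic to a pair of oriented $n$-planes in $\R^{2n}$}, arXiv:2610.37816.

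\bibitem[LS24]{LS24} Y. Li and G. Sz\'ekelyhidi, \emph{Singularity formations in Lagrangian mean curvature flow}, arXiv:2410.22172.

\bibitem[LSS22]{LSS22} J. D. Lotay, F. Schulze and G. Sz\'ekelyhidi, \emph{Neck pinches along the Lagrangian mean curvature flow of surfaces}, arXiv:2208.11054.

\bibitem[LW26]{LW26} X. Li and Z. Wang, \emph{Stationary integral cycles asymptotic to a pair of transverse oriented $n$-planes at infinity}, arXiv:2611.14410.

\bibitem[Maz14]{Maz14} L. Mazet, \emph{Minimal hypersurfaces asymptotic to Simons cones}, arXiv:1407.2474.

\bibitem[Sch14]{Sch14} F. Schulze, \emph{Uniqueness of compact tangent flows in mean curvature flow}, J. Reine Angew. Math. 690 (2014).

\bibitem[Sim83]{Sim83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem[SS26]{SS26} M. Stolarski and W.-B. Su, \emph{Existence of Lagrangian mean curvature flow singularities with bounded mean curvature}, arXiv:2611.06248.

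\bibitem[ST24]{ST22} S. Stuvard and Y. Tonegawa, \emph{End-time regularity theorem for Brakke flows}, Math. Ann. 390 (2024).

\bibitem[Sto23]{Sto23} M. Stolarski, \emph{On the structure of singularities of weak mean curvature flows with mean curvature bounds}, arXiv:2311.16262.

\bibitem[SW89]{SW89} B. Solomon and B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989).

\bibitem[Vel94]{V94} J. J. L. Vel\'azquez, \emph{Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 21 (1994).

\bibitem[Whi05]{Whi05} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005).

\bibitem[Whi09]{Whi09} B. White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. 148 (2009).

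\end{thebibliography}

\end{document}
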